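# Rees's degree formula for divisorial filtrations in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutkosky and Montaño asked when the normalized Rees coefficients $d(I_n,v)/n^{d-1}$ of a graded family of ideals converge. They proved convergence for $\mathbb Q$-divisorial filtrations in dimension two. We prove it for all real divisorial filtrations, in every dimension $d\ge2$ and on every Noetherian local ring. On an excellent normal ring we show that the limits are the partial derivatives of the multiplicity, divided by $d$, and that they give an exact degree formula. We also prove a converse: every nonzero finite nonnegative combination of divisorial valuations is the degree function of exactly one real divisorial filtration.

## 1. Introduction

Unless stated otherwise, $(R,\mathfrak m,k)$ is an excellent normal local domain of dimension $d\ge2$, with no restriction on the characteristic or on $k$.

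A *valuation* is a real valuation of the fraction field that is nonnegative on $R$ and positive on $\mathfrak m$. Let $\mathcal D$ be the set of divisorial valuations, scaled to have value group $\mathbb Z$. A *family* $\mathbb I=\{I_n\}$ is a graded family of $\mathfrak m$-primary ideals. We put $v(\mathbb I)=\inf_n v(I_n)/n=\lim_n v(I_n)/n$.

For an $\mathfrak m$-primary ideal $I$ and $0\ne x\in\mathfrak m$, Rees [R1] proved
$$e(I(R/xR))=\sum_{v\in\mathcal D}d(I,v)\,v(x).\tag{1}$$
The integers $d(I,v)\ge0$ are nonzero exactly at the Rees valuations of $I$. The *degree function* of a family is
$$\deg_{\mathbb I}(x)=\lim_{n\to\infty}\frac{e(I_n(R/xR))}{n^{d-1}}=\lim_{n\to\infty}\sum_{v\in\mathcal D}v(x)\,\frac{d(I_n,v)}{n^{d-1}}.\tag{2}$$

### Previous results

Cutkosky and Montaño [CM1, CM2] identified $d(I,v)$ with the intersection number $((I\mathcal O_Y)^{d-1}\cdot C(Y,v))$. Here $Y$ is a normal model on which $I$ is invertible, and $C(Y,v)$ is the center of $v$. When $R/xR$ is reduced, they showed that (2) computes the growth of $\ell(R/(I_n+xR))$ [CM2, Theorem 3.5].

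They asked when $\lim_n d(I_n,v)/n^{d-1}$ exists [CM2, Question 1.3]. To my knowledge the best results on this question are theirs:

- The limit exists if $d=2$ and $\mathbb I$ is $\mathbb Q$-divisorial [CM2, Theorem 4.2].
- In that case the limit and sum in (2) commute, provided that $R/xR$ is reduced and the ideals $I_n$ have finitely many Rees valuations in total [CM2, Corollary 4.3].
- This finiteness can fail for divisorial filtrations. For general filtrations, the limit and sum need not commute [CM2, Examples 5.3 and 4.1].

More recently, Cutkosky [C2] showed that multiplicities and mixed multiplicities of families exist on every Noetherian local ring. In particular, the limit (2) exists for every $x$. He also extended the Rees and Minkowski theorems of [BLQ] to that setting. These results do not address the individual coefficients.

### New results

**Theorem A.** *Let $w_1,\dots,w_r$ be pairwise non-proportional valuations, with the divisorial ones scaled to lie in $\mathcal D$. Put*
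$$I(b)=\{f\in R: w_i(f)\ge b_i\text{ for all }i\},\qquad F(a)=\lim_n e(I(na))/n^d.$$
*Then $F$ is continuously differentiable on $\mathbb R_{>0}^r$. Fix $a\in\mathbb R^r_{>0}$, and put $I_n=I(na)$ and $c_i=c_i(a)=\frac1d\,\partial_iF(a)\ge0$.*

1. *For every $v\in\mathcal D$ the limit $c_v=\lim_n d(I_n,v)/n^{d-1}$ exists. It equals $c_i$ if $v=w_i$, and $0$ if $v$ is none of the $w_i$.*
2. *For every $0\neq x\in\mathfrak m$,*
$$\lim_n\frac{(d-1)!\,\ell(R/(I_n+xR))}{n^{d-1}}=\deg_{\mathbb I}(x)=\sum_{i=1}^r c_i\,w_i(x).$$
3. *If all the $w_i$ are divisorial, then for every $0\neq x\in\mathfrak m$,*
$$\sum_{v\in\mathcal D}v(x)\left|\frac{d(I_n,v)}{n^{d-1}}-c_v\right|\longrightarrow0 .$$

When all the $w_i$ are divisorial, $\mathbb I$ is called a *real divisorial filtration*. Theorem A removes five hypotheses from the convergence theorem and degree formula of [CM2]: dimension two, rational weights, divisorial $w_i$, finitely many Rees valuations, and reducedness of $R/xR$.

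For general families, the coefficients are replaced by a measure. Let $\mathcal V$ be the set of semivaluations $v:R\to[0,\infty]$ with $v(\mathfrak m)=1$. It is a compact Hausdorff space under pointwise convergence. For a valuation $w$ and an $\mathfrak m$-primary ideal $I$, put
$$[w]=w(\mathfrak m)\,\delta_{w/w(\mathfrak m)},\qquad \mu_I=\sum_{v\in\mathcal D}d(I,v)[v].$$

Call a nonempty set $\Sigma$ of valuations *bounded* if $\inf_{w\in\Sigma}w(\mathfrak m)>0$ and $\sup_{w\in\Sigma}w(x)<\infty$ for each $x\ne0$. Finite sets are bounded. A *weight* is a function $a:\Sigma\to\mathbb R$ with $0<\inf a\le\sup a<\infty$. Extending the notation of Theorem A, put
$$I(b)=\{f\in R:w(f)\ge b(w)\text{ for all }w\in\Sigma\},\qquad \mathbb I_\Sigma(a)=\{I(na)\}_n.$$

**Theorem B.** *Let $\mathbb I$ and $\mathbb J$ be arbitrary families, and let $0\ne x\in\mathfrak m$.*

1. *The measures $\mu_{I_n}/n^{d-1}$ converge weakly to a Radon measure $\mu_{\mathbb I}$ on $\mathcal V$. The mixed multiplicity $e(\mathbb I^{[d-1]},\mathbb J)$ equals $\int v(\mathbb J)\,\mathrm d\mu_{\mathbb I}$.*
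2. *We have $\deg_{\mathbb I}(x)\ge\int v(x)\,\mathrm d\mu_{\mathbb I}$.*
3. *If $\mathbb I=\mathbb I_\Sigma(a)$ with $\Sigma$ bounded, then equality holds in 2, and both sides equal $\lim_n (d-1)!\,\ell(R/(I_n+xR))/n^{d-1}$.*
4. *We have $\mu_{\mathbb I}=\mu_{\mathbb J}$ if and only if $v(\mathbb I)=v(\mathbb J)$ for all $v\in\mathcal D$.*

The inequality in 2 can be strict. For $I_n=(y,z^n)\subset k[[y,z]]$ we have $\mu_{\mathbb I}=0$ and $\deg_{\mathbb I}(y)=1$.

Let $\operatorname{ord}$ denote the $\mathfrak m$-adic order. A valuation $w$ is *linearly bounded* if $w\le C\operatorname{ord}$ on $R\setminus\{0\}$ for some $C$. The linearly bounded valuations in $\mathcal V$ carry the metric
$$\rho(w,w')=\sup_{0\ne f\in\mathfrak m}\left|\log\frac{w(f)}{w'(f)}\right|.$$

**Theorem C.** *The map $\mathbb I\mapsto\deg_{\mathbb I}$ is a bijection from the real divisorial filtrations onto the nonzero finite sums $\sum_{v\in\mathcal D}c_v\,v$ with real $c_v\ge0$.*

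*More generally, let $\Sigma\subset\mathcal V$ be a $\rho$-compact set of linearly bounded valuations, and let $\nu\neq0$ be a finite positive Borel measure on $\Sigma$. Then exactly one filtration of the form $\mathbb I=\mathbb I_\Sigma(a)$ satisfies $\mu_{\mathbb I}=\nu$. Its degree function is $\int w(x)\,\mathrm d\nu(w)$.*

**Theorem D.** *Let $\mathbb I$ be a real divisorial filtration on an arbitrary Noetherian local ring of dimension $d\ge2$. Then $\lim_n d(I_n,v)/n^{d-1}$ exists for every $v$. It vanishes unless $v$ is one of the defining valuations.*

The notation of Theorem D is explained in Section 7. Section 8 shows that Theorem A(1) fails for a countable bounded set of divisorial valuations, and that the degree formula in Theorem A(2) fails for a non-normal complete domain.

### Related ideas

The following work motivated the statements and parts of the proofs.

- On projective varieties, the relations between derivatives of the volume, restricted volumes and moving intersection numbers are due to [BFJ2, ELMNP, LM].
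- The measure $\mu_{\mathbb I}$ is a local Monge–Ampère measure. At a smooth complex point, such measures were introduced in [BFJ1].
- Theorem C uses the classical variational method for the Minkowski problem. For projective counterparts see [BJ, DR, RW], and for a convex-geometric one see [Sch].
- Theorem B(4) extends a theorem of Rees and Sharp on ideals [RS]. Its proof adapts Błocki's Cauchy–Schwarz argument [Bł].

We use neither resolution of singularities nor vanishing theorems. The key point is the identity $(I(b):x)=I(b-\hat x)$, where $\hat x(w)=w(x)$. It makes the degree function a directional derivative of $F$.

## 2. Background

**(F1) Models** ([CM2, Theorem 3.2], [CM1, Theorem 5.2]). A *model* $Y$ is the normalized blowup of an $\mathfrak m$-primary ideal. The integral components $E$ of its closed fiber are projective of dimension $d-1$ over $k$, and they define valuations $v_E\in\mathcal D$. Given finitely many $\mathfrak m$-primary ideals and elements of $\mathcal D$, some model makes all the ideals invertible and realizes all the valuations.

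If the sheaves $\mathcal L_j=K_j\mathcal O_Y$ are invertible, then they are globally generated, and
$$d(K_1,v_E)=(\mathcal L_1^{d-1}\cdot E),\qquad e(K_1,\dots,K_d)=\sum_E v_E(K_d)\,(\mathcal L_1\cdots\mathcal L_{d-1}\cdot E).\tag{3}$$
Every Rees valuation of $K_1$ is one of the $v_E$. In particular,
$$e(I^{[d-1]},J)=\int v(J)\,\mathrm d\mu_I.\tag{4}$$

**(F2) Mixed multiplicities** [SH, Chapter 17]. These are symmetric. In each entry they are additive under products and reverse inclusions. They satisfy the Teissier–Rees–Sharp inequality
$$e(I,J,K_3,\dots,K_d)^2\le e(I,I,K_3,\dots,K_d)\,e(J,J,K_3,\dots,K_d).\tag{5}$$
This is [SH, Lemma 17.7.1], after extending the residue field and cutting down to dimension two by superficial elements. We also use Minkowski's inequality $e(IJ)^{1/d}\le e(I)^{1/d}+e(J)^{1/d}$.

For families we have (compare [C2])
$$e(\mathbb I_1,\dots,\mathbb I_d):=\inf_{n_1,\dots,n_d}\frac{e(I_{1,n_1},\dots,I_{d,n_d})}{n_1\cdots n_d}=\lim_{n_1,\dots,n_d\to\infty}\frac{e(I_{1,n_1},\dots,I_{d,n_d})}{n_1\cdots n_d}.$$
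The equality follows by applying $I_{qm+s}\supset I_m^qI_1^s$, for $0\le s<m$, in each entry. The properties above pass to the limit. We identify an ideal with the family of its powers, and write $e(\mathbb I)=e(\mathbb I^{[d]})$.

**(F3) Volume equals multiplicity** [C1, Theorem 6.5]. For a family on an excellent reduced local ring $S$ of dimension $s\geq1$,
$$\lim_n s!\,\ell(S/I_n)/n^s=\lim_n e(I_n)/n^s.$$

**(F4) Fujita approximation over any field** [CI, Theorem 5.2]. Let $E$ be an integral projective $k$-scheme of dimension $s\ge1$, and let $\mathcal H$ be ample on $E$. Let $B\subset\bigoplus_m H^0(E,\mathcal H^m)$ be a graded $k$-subalgebra with
$$\operatorname{vol}(B):=\limsup_m s!\,\dim_k B_m/m^s>0.$$
Then $\operatorname{vol}(B)$ is the supremum of the volumes of the finitely generated graded subalgebras $W\subset B$.

Consequently, for each $\varepsilon>0$ there is $p\geq1$ with $B_p\ne0$ and
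$$\lim_q\frac{s!\,\dim_k (B_p)^q}{(pq)^s}\ge\operatorname{vol}(B)-\varepsilon.\tag{6}$$
To see this, take $W$ of volume at least $\operatorname{vol}(B)-\varepsilon$, and choose $p$ with $W_{pq}=(W_p)^q\neq0$ for all $q$. Since $W$ is a domain, multiplication by one of finitely many homogeneous elements embeds each nonzero $W_m$ into some $W_{pq}$ with $pq-m$ bounded. So the degrees $pq$ compute $\operatorname{vol}(W)$.

**(F5) The Izumi–Rees theorem** [R2]. Every $v\in\mathcal D$ is linearly bounded. The theorem applies because $\widehat R$ is a domain.

The next lemma is known [St, Tag 0BWZ]. We include the proof because it is where normality is essential.

**Lemma 2.1.** *Every $0\ne x\in\mathfrak m$ divides a power of some $0\neq f\in\mathfrak m$ with $R/fR$ reduced.*

*Proof.* Let $P_1,\dots,P_s$ be the minimal primes of $xR$. Choose $f_0\in R$ with $\operatorname{ord}_{P_i}f_0=1$ for all $i$, and a parameter ideal $Q=(f_0,x_2,\dots,x_d)$. For $f\in f_0+\mathfrak mQ$, Nakayama's lemma gives $Q=(f,x_2,\dots,x_d)$. Hence $fR$ has at most $e(Q(R/fR))\le\ell(R/Q)$ minimal primes.

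Among such $f$ with $\operatorname{ord}_{P_i}f=1$ for all $i$, choose one for which the set $T$ of height one primes $P$ with $\operatorname{ord}_Pf=1$ is largest. Suppose that $\operatorname{ord}_{P'}f\ge2$ for some height one prime $P'$. Since $d\ge 2$, there is $g\in\mathfrak mQ\prod_{P\in T}P^2$ with $\operatorname{ord}_{P'}g=1$. Then $f+g$ contradicts the choice of $f$.

So the divisor of $f$ is reduced, and $fR$ is radical because $R$ is normal. Finally, $f\in\sqrt{xR}$. ∎

## 3. The measure of a family

**Lemma 3.1.** *The functions $v\mapsto v(J)$, with $J$ an $\mathfrak m$-primary ideal, span a dense subspace of $C(\mathcal V)$.*

*Proof.* These functions are finite and continuous. The functions $(v(J)-v(J'))/q$, for $q\geq1$, form a $\mathbb Q$-vector space containing $1$. This space is closed under minima, since $v(J+J')=\min(v(J),v(J'))$. It separates points, since $v(fR+\mathfrak m^N)=\min(v(f),N)$. The lattice form of the Stone–Weierstrass theorem now applies. ∎

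**Proof of Theorem B(1) and B(2).** By (4) and (F2),
$$n^{1-d}\int v(J)\,\mathrm d\mu_{I_n}\longrightarrow e(\mathbb I^{[d-1]},J).$$
Taking $J=\mathfrak m$ shows that the total masses are bounded. Lemma 3.1 and the Riesz representation theorem give a weak limit $\mu_{\mathbb I}$, characterized by
$$\int v(J)\,\mathrm d\mu_{\mathbb I}=e(\mathbb I^{[d-1]},J)\quad\text{for all $\mathfrak m$-primary }J.\tag{7}$$
Apply (7) to $J_m$, divide by $m$, and use dominated convergence with the bound $v(J_m)/m\le v(J_1)$. This proves B(1).

By (1), we have $e(I_n(R/xR))\ge\int\min(v(x),N)\,\mathrm d\mu_{I_n}$. Divide by $n^{d-1}$, let $n\to\infty$, and then let $N\to\infty$. This proves B(2). ∎

**Lemma 3.2.** *Let $K_n$ be $\mathfrak m$-primary ideals such that $e(K_n^{[d-1]},J)/n^{d-1}\to e(\mathbb I^{[d-1]},J)$ for all $J$. Then for $v\in\mathcal D$,*
$$\limsup_n\frac{d(K_n,v)}{n^{d-1}}\le\frac{\mu_{\mathbb I}(\{v/v(\mathfrak m)\})}{v(\mathfrak m)}.$$

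*Proof.* As above, $\mu_{K_n}/n^{d-1}\to\mu_{\mathbb I}$ weakly. The mass of a closed set is upper semicontinuous under weak convergence of Radon measures. ∎

**Proof of the "if" part of Theorem B(4).** Suppose that $v(\mathbb I)=v(\mathbb J)$ for all $v\in\mathcal D$. The sum in (3) is finite, and its coefficients do not depend on $K_d$. Hence
$$e(K_1,\dots,K_{d-1},\mathbb I)=e(K_1,\dots,K_{d-1},\mathbb J)$$
for all $\mathfrak m$-primary ideals $K_j$. Taking infima gives the same equality for families $\mathbb K_j$. Replacing one entry at a time, we obtain $e(\mathbb I^{[d-1]},J)=e(\mathbb J^{[d-1]},J)$ for all $J$. Now apply (7). ∎

## 4. The degree formula

Fix a bounded set $\Sigma$ and write $\mathbb I(a)=\mathbb I_\Sigma(a)$. Put
$$F(a)=e(\mathbb I(a)),\qquad L(b)=\ell(R/I(b)).$$
Write $\hat x$ and $\hat J$ for the bounded functions $w\mapsto w(x)$ and $w\mapsto w(J)$ on $\Sigma$.

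The functions $F(a)$ and $e(\mathbb I(a)^{[d-1]},J)$ are nondecreasing in the weight $a$. They are homogeneous of degrees $d$ and $d-1$ respectively. This is clear for positive integer scalars, hence holds for rational ones, and follows for real ones by monotonicity. Monotonicity and homogeneity imply that both functions are continuous for uniform convergence of weights.

Since $I(a)I(b)\subset I(a+b)$, Minkowski's inequality shows that $F^{1/d}$ is subadditive. So $F$ is convex.

Fix a weight $a$, and put $\mathbb I=\mathbb I(a)$ and $\mu=\mu_{\mathbb I}$. By convexity, the limit
$$D(u)=\frac1d\lim_{t\downarrow0}\frac{F(a+tu)-F(a)}t$$
exists for every bounded function $u$, and $D$ is sublinear.

The following proposition contains Theorem B(3).

**Proposition 4.1.** *For $0\ne x\in\mathfrak m$,*
$$-D(-\hat x)=D(\hat x)=\int v(x)\,\mathrm d\mu=\deg_{\mathbb I}(x)=\lim_n\frac{(d-1)!\,\ell(R/(I(na)+xR))}{n^{d-1}}.$$

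*Proof.* **Step 1: a chain of inequalities.** Let $J$ be $\mathfrak m$-primary and let $q\geq1$. From $I(na)^qJ^n\subset I(n(qa+\hat J))$ we get
$$F(a+\hat J/q)\le\sum_{j=0}^d\binom dj q^{-j}\,e(\mathbb I^{[d-j]},J^{[j]}).$$
Subtract $F(a)$, multiply by $q/d$, and let $q\to\infty$. By (7),
$$D(\hat J)\le\int v(J)\,\mathrm d\mu.\tag{8}$$
Since $\Sigma$ is bounded, the ideal $J=xR+\mathfrak m^N$ satisfies $\hat J=\hat x$ for large $N$. Sublinearity, (8) and Theorem B(2) now give
$$-D(-\hat x)\le D(\hat x)\le\int v(x)\,\mathrm d\mu\le\deg_{\mathbb I}(x).\tag{9}$$

**Step 2: equality when $R/xR$ is reduced.** Put $\lambda(b)=\ell(R/(I(b)+xR))$, a nondecreasing function of $b$. Since $(I(b):x)=I(b-\hat x)$, we have
$$\lambda(b)=L(b)-L(b-\hat x).\tag{10}$$
This identity does not require reducedness.

Choose $C$ with $\hat x\le Ca$. For $0<t<1/C$, telescoping (10) gives
$$L(na)-L(n(a-t\hat x))\ge\sum_{j=0}^{\lfloor nt\rfloor-1}\lambda(na-j\hat x)\ge\lfloor nt\rfloor\,\lambda(n(1-Ct)a).$$
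If $R/xR$ is reduced, then (F3) applies to both $R$ and $R/xR$. It yields
$$F(a)-F(a-t\hat x)\ge d\,t\,\deg_{\mathbb I((1-Ct)a)}(x)=d\,t\,(1-Ct)^{d-1}\deg_{\mathbb I}(x).$$
The last equality is homogeneity, proved as for $F$. Letting $t\to0$ gives $-D(-\hat x)\ge\deg_{\mathbb I}(x)$. So equality holds throughout (9).

**Step 3: equality for all $x$.** By Lemma 2.1 we can write $f^N=xy$, with $R/fR$ reduced and $y\in\mathfrak m$. By (2), $\deg_{\mathbb I}$ is additive on products. Apply Step 2 to $f$ and (9) to $y$:
$$D(-\hat x)\le N\,D(-\hat f)+D(\hat y)\le-N\deg_{\mathbb I}(f)+\deg_{\mathbb I}(y)=-\deg_{\mathbb I}(x).$$
So equality holds throughout (9) for every $x$.

**Step 4: lengths.** Telescoping (10) on either side of $na$ gives, for small $t>0$ and large $n$,
$$\frac{L(na)-L(n(a-t\hat x))}{\lceil nt\rceil}\le\lambda(na)\le\frac{L(n(a+t\hat x))-L(na)}{\lfloor nt\rfloor}.$$
Multiply by $(d-1)!/n^{d-1}$. Let $n\to\infty$, using (F3) on $R$, and then let $t\to0$. The two outer terms tend to $-D(-\hat x)$ and $D(\hat x)$, which are equal. ∎

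**Proposition 4.2.** *In the setting of Theorem A, the function $F$ is $C^1$, statement A(2) holds, and*
$$\mu_{\mathbb I(a)}=\sum_i c_i(a)[w_i].\tag{11}$$

*Proof.* Since $D$ is sublinear, the set $\{u:D(-u)=-D(u)\}$ is a linear subspace of $\mathbb R^r$ on which $D$ is linear. By Proposition 4.1 it contains every $\hat x$. These vectors span $\mathbb R^r$, by weak approximation for inequivalent rank one valuations.

So $D$ is linear, at every point $a$. A convex function on an open convex subset of $\mathbb R^r$ with this property is $C^1$. Moreover $D(u)=\sum c_iu_i$, so Proposition 4.1 gives A(2).

Let $J$ be $\mathfrak m$-primary. In the Rees algebra $\bigoplus_qJ^q$, each
$$\bigoplus_q\{f\in J^q:w_i(f)>q\,w_i(J)\}$$
is a homogeneous prime ideal that does not contain the degree one part. Homogeneous prime avoidance gives $q\ge1$ and $x\in J^q$ with $\hat x=q\hat J$. Then
$$q\int v(J)\,\mathrm d\mu\le\int v(x)\,\mathrm d\mu=D(\hat x)=q\,D(\hat J).$$
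Together with (8), this gives $\int v(J)\,\mathrm d\mu=\sum c_iw_i(J)$. Lemma 3.1 now yields (11). ∎

## 5. Convergence of the coefficients

Formula (11) alone does not give A(1). The mass of $\mu_{I_n}$ could accumulate near $w_i$ without lying on $w_i$. We now rule this out.

Fix $v\in\mathcal D$ and put
$$G_m=\{f\in R:v(f)\ge m\}\big/\{f\in R:v(f)>m\}.$$
Then $G=\bigoplus_{m\geq0} G_m$ is a graded domain with $G_0=k$.

**Lemma 5.1.** *Let $I$ and $J$ be $\mathfrak m$-primary ideals.*

1. *If $h\in R$ satisfies $hJ\subset I$ and $v(h)+v(J)=v(I)$, then $d(J,v)\le d(I,v)$.*
2. *If $U$ is the image of $J$ in $G_{v(J)}$, then $\limsup_q (d-1)!\,\dim_k U^q/q^{d-1}\le d(J,v)$.*
3. *The algebra $G$ is a graded $k$-subalgebra of the section ring of an ample line bundle on an integral projective $k$-scheme of dimension $d-1$.*

*Proof.* Take a model $Y$ on which $v=v_E$ and the sheaves $\mathcal L=I\mathcal O_Y$ and $\mathcal M=J\mathcal O_Y$ are invertible.

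(1) Multiplication by $h$ gives a map $\mathcal M\to\mathcal L$ that is an isomorphism at the generic point of $E$. Hence $\mathcal L|_E\cong\mathcal M|_E(Z)$ for an effective Cartier divisor $Z$ on $E$. Both sheaves are globally generated, so
$$(\mathcal L^{d-1}\cdot E)-(\mathcal M^{d-1}\cdot E)=\sum_{j=0}^{d-2}(\mathcal L^j\cdot\mathcal M^{d-2-j}\cdot Z)\ge0.$$

(2) The kernel of $J^q\to H^0(E,\mathcal M^q|_E)$ consists of the $f$ with $v(f)>qv(J)$. Hence $\dim_k U^q\le h^0(E,\mathcal M^q|_E)$. Now use (3) and asymptotic Riemann–Roch for the nef line bundle $\mathcal M|_E$.

(3) Choose an ample $\mathcal H$ on $Y$ such that the coherent sheaf $\mathcal O_Y(E)\otimes\mathcal H$ is globally generated. Then $\mathcal H$ has a rational section $\sigma$ with a simple pole along $E$ and no other pole. If $f\in R$ and $v(f)\ge m$, then $f\sigma^m$ is a regular section of $\mathcal H^m$, since $Y$ is normal. It vanishes on $E$ exactly when $v(f)>m$. The maps $f\mapsto (f\sigma^m)|_E$ give the embedding. ∎

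We prove a slightly stronger form of A(1), which is needed in Section 7.

**Proposition 5.2.** *In the setting of Theorem A, let $b_n\in\mathbb R^r$ satisfy $b_n/n\to a$, and let $v\in\mathcal D$. Then $d(I(b_n),v)/n^{d-1}$ tends to $c_i(a)$ if $v=w_i$, and to $0$ if $v$ is none of the $w_i$.*

*If $v=w_i$ and $c_i(a)>0$, then also $v(I(b_n))=\lceil b_{n,i}\rceil$ for large $n$.*

*Proof.* **Step 1: the upper bound.** For $0<\varepsilon<1$ and large $n$,
$$I(n(1+\varepsilon)a)\subset I(b_n)\subset I(n(1-\varepsilon)a).$$
By homogeneity, the ideals $I(b_n)$ satisfy the hypothesis of Lemma 3.2 for $\mathbb I(a)$. By (11), the upper limit of $d(I(b_n),v)/n^{d-1}$ is at most the claimed value.

It remains to treat the case $v=w_1$ with $c_1(a)>0$.

**Step 2: an algebra of initial forms.** Let $s=(1,s')\in\mathbb R^r_{>0}$ satisfy $c_1(s)>0$. Let $B_m$ be the image of $I(ms)$ in $G_m$. Then $B=\bigoplus B_m$ is a graded subalgebra of $G$. By Lemma 5.1(3), the number
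$$\beta=\limsup_m(d-1)!\,\dim_k B_m/m^{d-1}$$
is finite.

For $m\le n$, the quotient $I(m,ns')/I(m+1,ns')$ embeds in $B_m$. Hence for $0<t<1$,
$$L(n,ns')-L(n(1-t),ns')\le\sum_{n(1-t)\le m<n}\dim_k B_m.\tag{12}$$
Since $c_1(s)>0$, some $B_m$ with $m>0$ is nonzero. Let $g$ be the greatest common divisor of the semigroup $\{m>0:B_m\ne0\}$. The sum in (12) has at most $nt/g+1$ nonzero terms. By (F3),
$$F(1,s')-F(1-t,s')\le d\,t\,\beta/g.$$
Letting $t\to0$, we obtain
$$0<c_1(s)\le\beta/g.\tag{13}$$

Let $\varepsilon>0$, and choose $p$ as in (6). Put $J=I(ps)$. Since $B_p\ne0$, Lemma 5.1(2) gives
$$v(J)=p,\qquad d(J,v)\ge(\beta-\varepsilon)p^{d-1}.\tag{14}$$
We have $J^q\subset I(pqs)$, and both ideals have value $pq$. By Lemma 5.1(1) with $h=1$,
$$d(I(pqs),v)\ge d(J^q,v)=q^{d-1}d(J,v)\ge(\beta-\varepsilon)(pq)^{d-1}.$$
Step 1, applied at the point $s$, gives $\beta-\varepsilon\le c_1(s)$. Since $\varepsilon$ is arbitrary, comparison with (13) shows that
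$$\beta=c_1(s),\qquad g=1.$$
In particular, there is $m_0$ such that $B_m\ne0$ for all $m\ge m_0$.

**Step 3: the lower bound.** Choose $s=(1,s')$ with $s_i>a_i/a_1$ for $i\ge2$. Take it close enough to $a/a_1$ that $c_1(s)>0$, which is possible because $c_1$ is continuous and homogeneous of degree $d-1$. Let $\varepsilon,p,J,m_0$ be as in Step 2.

Put $m_n=\lceil b_{n,1}\rceil$. For large $n$ we have $m_ns\ge b_n$ in every coordinate. Write $m_n=q_np+m'_n$ with $m_0\le m'_n<m_0+p$. Choose $h_n\in I(m_n's)$ with $v(h_n)=m_n'$. Then
$$h_nJ^{q_n}\subset I(m_ns)\subset I(b_n),\qquad v(h_nJ^{q_n})=m_n\le v(I(b_n)).$$
It follows that $v(I(b_n))=m_n$. Lemma 5.1(1) therefore gives $d(I(b_n),v)\ge q_n^{d-1}d(J,v)$. Since $pq_n/n\to a_1$, (14) yields
$$\liminf_n\frac{d(I(b_n),v)}{n^{d-1}}\ge a_1^{d-1}(c_1(s)-\varepsilon).$$
Let $\varepsilon\to0$, and then let $s\to a/a_1$. The right side tends to $c_1(a)$. ∎

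**Proof of Theorem A.** Proposition 4.2 gives differentiability and A(2). Proposition 5.2 gives A(1).

Suppose that all the $w_i$ are divisorial. By A(2), the sum in (2) tends to $\sum c_iw_i(x)$. By A(1), the terms with $v\in\{w_1,\dots,w_r\}$ already account for this limit. The remaining terms are nonnegative, and their sum tends to $0$. This proves A(3). ∎

## 6. Prescribing the degree function

The next proposition, together with (F5), completes the proof of Theorem B(4).

**Proposition 6.1.** *If $\mu_{\mathbb I}=\mu_{\mathbb J}$, then $w(\mathbb I)=w(\mathbb J)$ for every linearly bounded valuation $w$.*

*Proof.* Extend $e$ multilinearly to formal integer combinations of families. By additivity, each combination acts as a difference of two families. So (5) gives $e(z,z,\Theta)\ge0$ for every combination $z$ and every list $\Theta$ of $d-2$ families.

Put $u=\mathbb I-\mathbb J$. Taking $z=\mathbb K+qu$ for all $q\in\mathbb Z$ shows that
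$$e(u,u,\Theta)=0\ \Longrightarrow\ e(u,\mathbb K,\Theta)=0\quad\text{for every family }\mathbb K.\tag{15}$$
By Theorem B(1),
$$0=e(u,\mathbb I^{[d-1]})-e(u,\mathbb J^{[d-1]})=\sum_{i=0}^{d-2}e(u,u,\mathbb I^{[i]},\mathbb J^{[d-2-i]}).$$
Each term is nonnegative, so each term vanishes.

We claim that, for $0\le j\le d-2$,
$$e(u,u,\mathbb K_1,\dots,\mathbb K_j,\Theta)=0$$
for all families $\mathbb K_i$ and all lists $\Theta$ of $d-2-j$ entries from $\{\mathbb I,\mathbb J\}$. The case $j=0$ was just proved. Given the case $j$, implication (15) gives $e(u,\mathbb K_1,\dots,\mathbb K_{j+1},\Theta)=0$. If $j<d-2$, subtract two such identities whose lists $\Theta$ differ in one entry. This gives the case $j+1$.

The case $j=d-2$ and (15) give $e(u,\mathbb K^{[d-1]})=0$ for every family $\mathbb K$. Take $K_n=\{f:w(f)\ge n\}$. By (11) and homogeneity, $\mu_{\mathbb K}=e(\mathbb K)[w]$. Hence
$$e(\mathbb K)\,\big(w(\mathbb I)-w(\mathbb J)\big)=0.$$
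Finally $e(\mathbb K)>0$, because $w\le C\operatorname{ord}$ implies $K_n\subset\mathfrak m^{\lceil n/C\rceil}$. ∎

**Proof of Theorem C.**

*Uniqueness.* Let $\mathbb I=\mathbb I_\Sigma(a)$ and $\mathbb J=\mathbb I_{\Sigma'}(a')$ have the same measure, where $\Sigma$ and $\Sigma'$ consist of linearly bounded valuations. For $w\in\Sigma'$, Proposition 6.1 gives $w(\mathbb I)=w(\mathbb J)\ge a'(w)$. Hence $I_n\subset J_n$ for all $n$. By symmetry, $\mathbb I=\mathbb J$.

For existence, note that $\Sigma$ has finite $\rho$-diameter. So there is a single $C$ such that $\operatorname{ord}\le w\le C\operatorname{ord}$ for all $w\in\Sigma$. In particular, $\Sigma$ is bounded.

*Existence for finitely supported measures.* Let $\nu=\sum_{i=1}^r\gamma_i\delta_{w_i}$ with distinct $w_i\in\Sigma$ and $\gamma_i>0$. With $F$ defined by $w_1,\dots,w_r$, consider
$$\Phi(a)=\sum_i\gamma_ia_i-F(a)/d,\qquad a\in\mathbb R^r_{>0}.$$
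Put $M=\max_i a_i$. Then
$$\mathfrak m^{\lceil nM\rceil}\subset I(na)\subset\mathfrak m^{\lceil nM/C\rceil}.\tag{16}$$
So $(M/C)^de(\mathfrak m)\le F(a)\le M^de(\mathfrak m)$. Since $d\ge2$, it follows that $\sup\Phi>0$, that $\Phi\to0$ as $M\to0$, and that $\Phi\to-\infty$ as $M\to\infty$.

By (16), replacing each $a_i$ by $\max(a_i,M/C)$ does not change $\mathbb I(a)$. It therefore does not decrease $\Phi$. So the supremum of $\Phi$ can be taken over a compact subset of the open orthant, and it is attained. At a maximum point we have $c_i(a)=\gamma_i$ for all $i$. By (11), $\mu_{\mathbb I(a)}=\nu$.

*Existence in general.* Choose finitely supported positive measures $\nu_j$ on $\Sigma$, of the same mass as $\nu$, that converge weakly to $\nu$. Let $\mathbb I_j$ be the corresponding solutions, and let $M_j$ be their constants in (16).

By (7), $e(\mathbb I_j^{[d-1]},\mathfrak m)=\nu(\Sigma)$. So (16) bounds $M_j$ above and away from zero, uniformly in $j$. Define $a_j(w)=w(\mathbb I_j)$ for $w\in\Sigma$. Then:

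- $\mathbb I_j=\mathbb I_\Sigma(a_j)$, because the conditions given by $a_j$ hold on $\mathbb I_j$ and imply its defining conditions;
- $M_j/C\le a_j\le M_j$, by (16);
- $\log a_j$ is $1$-Lipschitz for $\rho$.

By the Arzelà–Ascoli theorem, a subsequence of $(a_j)$ converges uniformly to a weight $a$. By the continuity noted in Section 4, along this subsequence
$$e(\mathbb I_\Sigma(a)^{[d-1]},J)=\lim_j\int w(J)\,\mathrm d\nu_j=\int w(J)\,\mathrm d\nu$$
for all $J$. By (7), $\mathbb I_\Sigma(a)$ has measure $\nu$. Its degree function is given by Theorem B(3).

*The bijection.* By A(2), the degree function of a real divisorial filtration is a finite sum $\sum c_v\,v$ with $c_v\ge0$. It is nonzero, since Euler's identity gives $\sum c_ia_i=F(a)$, and $F(a)>0$ by (F5). By weak approximation, the degree function determines the $c_v$, and hence the measure (11). Uniqueness gives injectivity. Existence for $\nu=\sum c_v[v]$ gives surjectivity. ∎

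## 7. Arbitrary Noetherian local rings

Let $A$ be a Noetherian local ring of dimension $d\ge2$, with residue field $k$. Let $P_1,\dots,P_l$ be the minimal primes of $\widehat A$ of dimension $d$. Let $S_j$ be the normalization of $\widehat A/P_j$. It is a complete normal local domain, finite over $\widehat A$. Write $k_j$ for its residue field.

Rees's $\mathfrak m_A$-valuations of $A$ correspond bijectively to the elements of $\bigsqcup_j\mathcal D(S_j)$ [C2, §1.2]. For $v\in\mathcal D(S_j)$ put
$$d(I,v)=\ell(\widehat A_{P_j})\,[k_j:k]\;d(IS_j,v).$$
By the associativity formula, (1) holds with these coefficients for every nonzerodivisor $x\in\mathfrak m_A$.

A real divisorial filtration on $A$ has the form
$$I_n=\{f\in A:w_i(f)\ge na_i\text{ for }1\le i\le r\},$$
with distinct $w_i\in\bigsqcup_j\mathcal D(S_j)$ and $a_i>0$.

**Proof of Theorem D.** Fix $j$, and put $S=S_j$ and $T=\{i:w_i\in\mathcal D(S)\}$. Define
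$$J(b)=\{f\in\mathfrak m_S:w_i(f)\ge b_i\text{ for }i\in T\},\qquad J_n=J(na)\quad(n\geq1).$$
Choose $g_1\in\widehat A\setminus P_j$ lying in all the other $P_{j'}$. Choose $0\ne g_2\in S$ with $g_2S\subset\widehat A/P_j$. Put $h=g_1g_2\in S$ and $\hat h=(w_i(h))_{i\in T}$. We claim that
$$h\,J(na-\hat h)\subset I_nS\subset J_n.\tag{17}$$

The second inclusion is clear. For the first, let $f\in J(na-\hat h)$, and lift $g_2f$ to $f'\in\widehat A$. Then $w_i(g_1f')\ge na_i$ for $i\in T$, and $w_i(g_1f')=\infty$ for $i\notin T$. Approximating $g_1f'$ by an element of $A$ modulo a high power of the maximal ideal shows that $g_1f'\in I_n\widehat A$. This proves (17).

In particular, $hJ_n\subset I_nS\subset J_n$. So the families $\{I_nS\}$ and $\mathbb J=\{J_n\}$ have the same values on $\mathcal D(S)$. By Theorem B(4), they have the same measure.

If $T=\emptyset$, this measure is $0$. Otherwise it is $\sum_{i\in T}c_i[w_i]$, by (11). Lemma 3.2 gives the corresponding upper bounds for $\limsup_n d(I_nS,v)/n^{d-1}$.

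It remains to treat $v=w_i$ with $i\in T$ and $c_i>0$. By Proposition 5.2, for large $n$ the left side of (17) has value $\lceil na_i\rceil$. Hence so does $I_nS$. Lemma 5.1(1) and Proposition 5.2 give
$$\frac{d(I_nS,v)}{n^{d-1}}\ge\frac{d(J(na-\hat h),v)}{n^{d-1}}\longrightarrow c_i.$$
So $d(I_nS,v)/n^{d-1}\to c_i$. ∎

## 8. Sharpness

**Example 8.1 (the limit can fail to exist for countably many valuations).** Let $R=\mathbb C[y,z]_{(y,z)}$ and $v_0=\operatorname{ord}$. For $i=1,2,\dots$, let $v_i$ be the monomial valuation in the coordinates $(y,\,z-iy)$ with weights $(1,2)$. Then $v_0\le v_i\le2v_0$, so these valuations form a bounded set.

Put $\alpha=3+\sqrt2$ and
$$I_n=\{f:v_i(f)\ge n(\alpha+i^{-2})\text{ for all }i\ge1\}.$$
We show that $d(I_n,v_0)/n$ does not converge.

Put
$$m_n=\lceil n\alpha\rceil,\qquad \theta_n=m_n-n\alpha\in(0,1),\qquad b_i=\lceil n/i^2-\theta_n\rceil\ge0.$$
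For $f\ne0$ we have $v_i(f)=v_0(f)$ for all but finitely many $i$. Hence
$$I_n=\{f:v_0(f)\ge m_n\text{ and }v_i(f)\ge m_n+b_i\text{ for all }i\geq1\}.$$

Suppose that $s_n=m_n-\sum_ib_i$ is positive. Put $\mathfrak a=\mathfrak m^{s_n}\prod_i(z-iy,\,y^2)^{b_i}$. Then $v_0(\mathfrak a)=m_n$ and $v_i(\mathfrak a)=m_n+b_i$. The Rees valuations of $\mathfrak a$ are $v_0$ and the $v_i$ with $b_i>0$. So $I_n$ is the integral closure of $\mathfrak a$. In dimension two, $d(\cdot,v_0)$ is additive on products by (3). Therefore $d(I_n,v_0)=s_n$.

For $i>\sqrt n$, the number $b_i$ equals $1$ if $i<\sqrt{n/\theta_n}$, and $0$ otherwise. Splitting the sum at $\sqrt n$ gives
$$\sum_ib_i=\frac{\pi^2}6\,n+\sqrt{n/\theta_n}+O(\sqrt n).$$
Along the solutions of $p^2-2n^2=-1$ we have $\theta_n\to1$. Along the solutions of $p^2-2n^2=1$ we have $\theta_n\sim1/(n\sqrt8)$. On these two subsequences, $s_n/n$ tends respectively to
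$$\alpha-\frac{\pi^2}6\qquad\text{and}\qquad\alpha-\frac{\pi^2}6-8^{1/4}.$$
Both numbers are positive, so both are limit points of $d(I_n,v_0)/n$. The integral formula of Theorem B(3) still holds for this filtration.

**Example 8.2 (the degree formula needs normality).** Let $S=k[[y,z]]$ and
$$A=\{f\in S:f(t,0)=f(0,t)\}.$$
The ring $A$ contains $k[[y+z,yz]]$ and $yzS$. So it is a complete local domain with normalization $S$.

Let $w$ be the monomial valuation with $w(y)=1$ and $w(z)=2$, and put $I_n=\{f\in A:w(f)\ge n\}$. On $S$ we have $F(a)=a^2/2$. By the proof of Theorem D, $d(I_n,v)/n$ tends to $1/2$ for $v=w$, and to $0$ otherwise.

Take $x=yz$. For $f\in I_n$, the series $f(t,0)=f(0,t)$ has order at least $n$. Equality holds for $f=(y+z)^n$. Hence $e(I_n(A/xA))=e(I_n(S/xS))=2n$, and
$$\deg_{\mathbb I}(x)=2\ne\frac32=\sum_v v(x)\lim_n\frac{d(I_n,v)}n.$$
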